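\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{The weight problem for accordiohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of an accordiohedron are dissections of a polygon with prescribed cell sizes. We construct explicit non-negative weights on the accordiohedra such that every dissection is covered with total weight one. Hence the planar tree amplitudes of any polynomial scalar theory are non-negative combinations of canonical forms of accordiohedra, for any number of particles. For $p$-angulations with $p$ even, the weights are unique: they count linear extensions, and they are the solid angles of the $\g$-vector fans. For $p$ odd, we describe all solutions, and we show that the $p$-angulations can even be partitioned into accordiohedra.

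\medskip\noindent
\textsc{keywords.} Accordiohedra $\cdot$ Stokes polytopes $\cdot$ $\g$-vector fans $\cdot$ Fuss--Catalan numbers $\cdot$ Amplitudes.
\end{abstract}

\maketitle

The \defn{accordiohedron} of a dissection~$\D_\circ$ of a convex $n$-gon is a simple polytope whose vertices form a set~$\V(\D_\circ)$ of dissections with the same cell sizes as~$\D_\circ$. It is an associahedron when~$\D_\circ$ is a triangulation, and one of the Stokes polytopes of Y.~Baryshnikov~\cite{Baryshnikov} when~$\D_\circ$ is a quadrangulation. Its combinatorics was developed by F.~Chapoton~\cite{Chapoton} and by A.~Garver and T.~McConville~\cite{GM}, and T.~Manneville and V.~Pilaud~\cite{MP} realized it as a polytope whose normal fan is a $\g$-vector fan. One feature of the associahedron is lost in this generalization. All triangulations are vertices of a single polytope, whereas for~$p \ge 4$ the $p$-angulations are spread over many overlapping polytopes, and one has to understand how these fit together.

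This question became central when accordiohedra entered the study of scattering amplitudes. Attach a variable~$X_\delta$ to each diagonal and a coupling constant~$g_p$ to each cell size, and let~$g(\D)$ be the product of the coupling constants of the cells of~$\D$. The \defn{planar tree amplitude} and the \defn{canonical form} of an accordiohedron are the rational functions
\[
A_n = \sum_{\D_\bullet} g(\D_\bullet) \prod_{\delta \in \D_\bullet} \frac{1}{X_\delta}
\qquad\text{and}\qquad
\Omega(\D_\circ) = \sum_{\D_\bullet \in \V(\D_\circ)} \; \prod_{\delta \in \D_\bullet} \frac{1}{X_\delta},
\]
where the first sum runs over all dissections of the $n$-gon. For a cubic interaction, $A_n$ is given by the canonical form of the associahedron, which is the starting point of N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan~\cite{ABHY}. It was proposed in~\cite{BLR} for quartic interactions, in~\cite{Raman} for~$\phi^p$ interactions, and in~\cite{AJK} for polynomial ones, that
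\begin{equation}
\label{eq:amplitude}
A_n = \sum_{\D_\circ} \alpha(\D_\circ) \, g(\D_\circ) \, \Omega(\D_\circ)
\end{equation}
for suitable weights~$\alpha(\D_\circ)$. Finding them is the \defn{weight problem}. These papers solve the corresponding linear systems for dissections with few cells. R.~Kojima~\cite{Kojima} and I.~Srivastava~\cite{Srivastava} later derived equations for the weights from factorization and recursion properties, and argued that these equations determine them. To our knowledge, existence for all~$n$, positivity and uniqueness have remained unproved, and no closed formula was known, even for quadrangulations. We settle these questions for every~$\phi^p$ interaction, and we solve the weight problem for arbitrary cell sizes.

Our first result is an explicit non-negative solution of~\eqref{eq:amplitude} (Theorem~\ref{thm:main}). We give a random sign to each diagonal of a dissection, by a local rule which treats even and odd cells differently. The weight of a dissection is the probability that all its diagonals are positive.

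Our second result is the geometric meaning of this solution. When all cells are even, the weight of a dissection~$\D$ with~$c$ cells is~$\ext(\D)/c!$, where~$\ext(\D)$ counts the linear extensions of an orientation of its dual tree. It is also the solid angle of the cone of~$\D$ in any $\g$-vector fan where~$\D$ appears (Theorem~\ref{thm:even}). When all cells are odd, the weights are~$0$ and~$1$, so that a subfamily of the accordiohedra \emph{partitions} the dissections. We characterize the cell sizes for which such a partition exists (Theorem~\ref{thm:tilings}).

Our third result describes all solutions when the cell sizes have the same parity (Theorem~\ref{thm:span}). In particular, for~$p$ even, the canonical forms of the accordiohedra are a basis of the span of the planar~$\phi^p$ diagrams, and the weights are unique. For~$p$ odd, they are unique up to alternating sums along cycles of flips, and can be chosen positive.

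Some of our tools have precedents. The removal of an ear (Lemma~\ref{lem:ear}) is used by F.~Chapoton for quadrangulations~\cite{Chapoton}. Theorem~\ref{thm:even} extends the description of the cones of type~$A$ Cambrian fans as unions of chambers of the braid arrangement~\cite{RS}. The proof of Theorem~\ref{thm:span} is modeled on the Solomon--Tits theorem~\cite{Solomon}, with accordiohedra in the role of apartments. It uses dissections with labeled cells, which for $p$-angulations are the type~$A$ cluster parking functions of T.~Douvropoulos and M.~Josuat-Verg\`es~\cite{DJV}.

Section~\ref{sec:accordion} collects what we need on accordion dissections. Section~\ref{sec:weighting} constructs the weights, Section~\ref{sec:geometry} relates them to fans and partitions, and Section~\ref{sec:uniqueness} deals with uniqueness.

\section{Accordion dissections and weightings}
\label{sec:accordion}

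\subsection{Accordion dissections}

We use the setting of~\cite{MP}. The points~$1_\circ, 2_\bullet, \dots, (2n-1)_\circ, (2n)_\bullet$ lie clockwise on a circle, and are the vertices of a \defn{hollow} and a \defn{solid} $n$-gon. An \defn{edge} of a polygon is a diagonal or a boundary edge, and a \defn{dissection} is a set of pairwise non-crossing diagonals. A cell is \defn{even} or \defn{odd} according to its number of sides, called its \defn{size}. The \defn{type} of a dissection is the multiset of the sizes of its cells. A solid vertex lies \defn{beyond} a side of a hollow cell if this side separates it from the cell.

Fix a hollow dissection~$\D_\circ$. A solid edge is a \defn{$\D_\circ$-accordion edge} if, in each cell of~$\D_\circ$ that it traverses, the two sides that it crosses have a common vertex. We denote by~$\V(\D_\circ)$ the set of inclusion maximal solid dissections made of $\D_\circ$-accordion edges. It is the vertex set of the accordiohedron of~$\D_\circ$, and we write~$\one_{\V(\D_\circ)}$ for its indicator function. The same definitions apply with the two colors exchanged. We need the following facts from~\cite{GM} and~\cite[Sect.~1.3 and~1.4]{MP}.

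\begin{proposition}[\cite{GM,MP}]
\label{prop:known}
Let~$\D_\circ$ be a hollow dissection.
\begin{enumerate}[(i)]
\item All dissections of~$\V(\D_\circ)$ have~$|\D_\circ|$ diagonals. One of them is~${\D_\bullet^+ = \{(i+1)_\bullet (j+1)_\bullet \mid i_\circ j_\circ \in \D_\circ\}}$.
\item Let~$\delta = uv$ be a diagonal of~$\D_\bullet \in \V(\D_\circ)$, between two cells~$\C$ and~$\C'$. Exactly one other dissection of~$\V(\D_\circ)$ contains~$\D_\bullet \smallsetminus \{\delta\}$. Its new diagonal is~$\delta' = u'v'$, where~$\mu = uu'$ is a side of~$\C$ and~$\nu = vv'$ is a side of~$\C'$. These \defn{flips} connect~$\V(\D_\circ)$.
\item We have~$\D_\bullet \in \V(\D_\circ)$ if and only if~$\D_\circ \in \V(\D_\bullet)$.
\end{enumerate}
\end{proposition}

Thus a flip moves both endpoints of~$\delta$ by one step, in the same direction, around the polygon~$\C \cup \C'$.

\subsection{Ears and interlacing cells}
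\label{subsec:ears}

An \defn{ear} of~$\D_\circ$ is a cell~$\E_\circ$ with exactly one side~$\varepsilon$ in~$\D_\circ$. Let~$q$ be its size, and let~$v_1, \dots, v_{q-1}$ be the solid vertices beyond its other sides, in clockwise order. Deleting~$\E_\circ$ and merging~$v_1, \dots, v_{q-1}$ into a single vertex~$v$ gives a dissection~$\D_\circ^\flat$ of a smaller polygon.

Consider~$\D_\bullet^\flat \in \V(\D_\circ^\flat)$. Let~$vw_0, \dots, vw_k$ be its edges around~$v$, including the two boundary edges, where~$w_0$ precedes~$v$ and~$w_k$ follows~$v$ on the circle. Let~$\C_j$ be the cell between~$vw_{j-1}$ and~$vw_j$. For~$0 \le j \le k$, we define~$\D_\bullet^j$ by replacing the edges at~$v$ by
\[
v_1w_0, \; \dots, \; v_1w_j \qquad\text{and}\qquad v_{q-1}w_j, \; \dots, \; v_{q-1}w_k.
\]
The cells of~$\D_\bullet^j$ are those of~$\D_\bullet^\flat$, with~$v$ renamed~$v_1$ or~$v_{q-1}$, and one new cell~$\E_j = v_1 \cdots v_{q-1} w_j$. The edge~$vw_j$ is split into two consecutive sides~$\lambda_j = v_1w_j$ and~$\rho_j = v_{q-1}w_j$ of~$\E_j$. They are diagonals, except for~$\lambda_0$ and~$\rho_k$.

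\begin{lemma}
\label{lem:ear}
Every dissection of~$\V(\D_\circ)$ is of the form~$\D_\bullet^j$ for a unique pair~$(\D_\bullet^\flat, j)$, and all these dissections belong to~$\V(\D_\circ)$.
\end{lemma}

\begin{proof}
The only sides of~$\E_\circ$ incident to~$\varepsilon$ are those facing~$v_1$ and~$v_{q-1}$, and the sides facing~$v_i$ and~$v_{i'}$ are incident only when~$|i-i'| = 1$. Hence the $\D_\circ$-accordion diagonals are the $\D_\circ^\flat$-accordion diagonals avoiding~$v$, and the diagonals~$v_1w$ and~$v_{q-1}w$ such that~$vw$ is a $\D_\circ^\flat$-accordion edge. So~$\D_\bullet^j$ consists of~$|\D_\circ^\flat| + 1 = |\D_\circ|$ non-crossing accordion diagonals, and lies in~$\V(\D_\circ)$.

Conversely, take~$\D_\bullet \in \V(\D_\circ)$ and merge~$v_1, \dots, v_{q-1}$. We get a non-crossing set of $\D_\circ^\flat$-accordion diagonals, of cardinality at most~$|\D_\circ|-1$. A diagonal is lost only when a vertex~$w$ outside~$\{v_1, \dots, v_{q-1}\}$ is joined to both~$v_1$ and~$v_{q-1}$ by edges of~$\D_\bullet$. Two such vertices would create a crossing. So there is exactly one, the merged dissection~$\D_\bullet^\flat$ is maximal, and~$\D_\bullet = \D_\bullet^j$ for the index~$j$ such that~$w = w_j$.
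\end{proof}

A solid cell and a hollow cell \defn{interlace} if their vertices alternate around the circle.

\begin{lemma}
\label{lem:interlace}
For~$\D_\bullet \in \V(\D_\circ)$, interlacing is a bijection between the cells of~$\D_\bullet$ and those of~$\D_\circ$. In particular, $\D_\bullet$ and~$\D_\circ$ have the same type. If two dissections of~$\V(\D_\circ)$ have cells with three common vertices, then these cells interlace the same cell of~$\D_\circ$.
\end{lemma}

\begin{proof}
By induction with Lemma~\ref{lem:ear}, some bijection matches interlacing cells: $\E_j$ interlaces~$\E_\circ$, and the other pairs come from~$\D_\bullet^\flat$ and~$\D_\circ^\flat$. Now consider three solid vertices beyond three distinct sides of a cell~$\C_\circ$, and another cell~$\C_\circ'$ of~$\D_\circ$. At least two of them are not beyond the side of~$\C_\circ$ facing~$\C_\circ'$. These two lie beyond the same side of~$\C_\circ'$, namely the one facing~$\C_\circ$. So a solid cell containing the three vertices cannot interlace~$\C_\circ'$. Both claims follow.
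\end{proof}

\subsection{Weightings and flip cycles}

A \defn{weighting} of a given type is a real function~$\alpha$ on the solid dissections of this type such that
\begin{equation}
\label{eq:weighting}
\sum_{\D_\bullet \in \V(\D_\circ)} \alpha(\D_\bullet) = 1 \qquad\text{for all hollow dissections~$\D_\circ$ of this type.}
\end{equation}
Rotating the circle by one step exchanges the colors, so we can also regard~$\alpha$ as a function on hollow dissections. By Proposition~\ref{prop:known}\,(iii), Condition~\eqref{eq:weighting} then reads
\begin{equation}
\label{eq:cover}
\sum_{\D_\circ} \alpha(\D_\circ) \, \one_{\V(\D_\circ)} = 1 \qquad\text{on all solid dissections of this type.}
\end{equation}
The monomials~$\prod_{\delta \in \D_\bullet} X_\delta^{-1}$ are linearly independent, and~$g(\D)$ only depends on the type of~$\D$. Therefore~\eqref{eq:amplitude} holds if and only if~$\alpha$ is a weighting of each type on which~$g$ does not vanish. The dihedral group of the two polygons permutes the sets~$\V(\D_\circ)$. Averaging over this group thus turns any weighting into an invariant one, which is the form used in~\cite{BLR,Raman,AJK}.

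Consider a diagonal of a solid dissection, between two cells of sizes~$p$ and~$q$. Moving its endpoints step by step around the union of these cells produces a cyclic sequence of dissections~$\D_1, \dots, \D_\ell$, that we call a \defn{flip cycle}. Its length is~$\ell = p+q-2$ if~$p \ne q$, and~$\ell = p-1$ if~$p = q$. When~$\ell$ is even, its \defn{alternating function} takes the value~$(-1)^i$ on~$\D_i$ and vanishes elsewhere. Proposition~\ref{prop:known}\,(ii) gives the following.

\begin{lemma}
\label{lem:cycle}
A set~$\V(\D_\circ)$ which meets a flip cycle contains exactly two of its terms, and these are consecutive. Hence adding a multiple of an alternating function to a weighting gives a weighting.
\end{lemma}

\section{A non-negative weighting}
\label{sec:weighting}

\subsection{Signs of diagonals}

Fix a boundary edge of the solid polygon, called the \defn{root}. Any polygon inscribed in the solid polygon has a \defn{top side}, which is the root or separates it from the root. We number the sides of each cell~$0, 1, 2, \dots$ clockwise, starting from its top side. A diagonal of a dissection is the top side of one of its two cells, the \defn{child}. Its number in the other cell, the \defn{parent}, is its \defn{position}.

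A \defn{charge} on a cell~$\C$ is a real function~$y_\C$ on its sides which takes opposite values on consecutive sides. It vanishes if~$\C$ is odd, and it is determined by its value on one side if~$\C$ is even. We charge all cells at random, these values being independent standard Gaussian variables. For a diagonal~$\delta$ between two cells~$\C$ and~$\C'$, we set
\[
\val(\delta) = y_\C(\delta) + y_{\C'}(\delta).
\]
Almost surely, $\val(\delta) = 0$ only when both cells are odd. The \defn{sign} of~$\delta$ is defined as follows:
\begin{itemize}
\item if~$\C$ or~$\C'$ is even, it is the sign of~$\val(\delta)$;
\item if both are odd, it is positive when the position of~$\delta$ is odd, and negative otherwise.
\end{itemize}
A charged dissection is \defn{positive} if all its diagonals are. We let~$\pi(\D_\bullet)$ be the probability that~$\D_\bullet$ is positive. The signs only depend on the signs of the charges and on the order of their absolute values. So if~$\D_\bullet$ has~$e$ even cells, then~$\pi(\D_\bullet)$ is the proportion of positive outcomes among the~$2^e e!$ ways to charge them with the absolute values~$1, \dots, e$.

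\begin{remark}
\label{rem:parity}
Let~$\delta$ separate two odd cells with union~$\Pi$. This polygon has an even number of vertices. Number them~$0, 1, 2, \dots$ clockwise, so that the top side of~$\Pi$ joins~$0$ to~$1$. If~$\delta$ has position~$i$ and its child has size~$q$, then its endpoints are~$i$ and~$i+q-1$, modulo the size of~$\Pi$. So~$\delta$ is positive if and only if its endpoints are odd. In particular, moving~$\delta$ by one step around~$\Pi$ changes its sign.
\end{remark}

\subsection{The weights}

\begin{theorem}
\label{thm:main}
For any hollow dissection~$\D_\circ$, we have~$\sum_{\D_\bullet \in \V(\D_\circ)} \pi(\D_\bullet) = 1$. In other words, $\pi$ is a non-negative weighting of every type.
\end{theorem}

\begin{proof}
We argue by induction on~$|\D_\circ|$, for all polygons and all roots. If~$\D_\circ$ is empty, then~$\V(\D_\circ)$ only contains the empty dissection, which is positive. Otherwise~$\D_\circ$ has at least two ears. We can thus choose one, with the notations of Section~\ref{subsec:ears}, such that the root is none of the edges~$v_iv_{i+1}$. The root then survives in the smaller polygon. By Lemma~\ref{lem:ear}, it suffices to prove that
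\begin{equation}
\label{eq:fiber}
\pi(\D_\bullet^0) + \dots + \pi(\D_\bullet^k) = \pi(\D_\bullet^\flat) \qquad\text{for all } \D_\bullet^\flat \in \V(\D_\circ^\flat).
\end{equation}

Charge~$\D_\bullet^\flat$ at random. Let~$z$ be an independent standard Gaussian variable if~$q$ is even, and~$z = 0$ if~$q$ is odd. In each~$\D_\bullet^j$, keep the charges of the old cells, and charge~$\E_j$ with~$z$ on~$\lambda_j$ and~$-z$ on~$\rho_j$. Each~$\D_\bullet^j$ is then charged with the correct distribution. The following three claims hold almost surely.

\smallskip
(a) \emph{The diagonals of~$\D_\bullet^j$ other than~$\lambda_j$ and~$\rho_j$ have the same signs as the corresponding diagonals of~$\D_\bullet^\flat$.} Indeed, the old cells keep their sizes, their charges and their top sides.

\smallskip
(b) \emph{For~$1 \le j \le k$, the diagonals~$\lambda_j$ of~$\D_\bullet^j$ and~$\rho_{j-1}$ of~$\D_\bullet^{j-1}$ have opposite signs.} Both separate~$\C_j$ from the new cell. Since~$vw_{j-1}$ and~$vw_j$ are consecutive sides of~$\C_j$, we have
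\[
\val(\lambda_j) = y_{\C_j}(vw_j) + z = -\big( y_{\C_j}(vw_{j-1}) - z \big) = -\val(\rho_{j-1}).
\]
This proves the claim unless both cells are odd. In that case, observe that~$\lambda_j$ and~$\rho_{j-1}$ are diagonals of the same polygon~$v_1 \cdots v_{q-1} w_j \cdots w_{j-1}$ and differ by one step, and apply Remark~\ref{rem:parity}.

\smallskip
(c) \emph{For~$1 \le j \le k-1$, if~$\lambda_j$ and~$\rho_j$ have the same sign in~$\D_\bullet^j$, then~$vw_j$ has this sign in~$\D_\bullet^\flat$.} We have~$\val(vw_j) = \val(\lambda_j) + \val(\rho_j)$, and each summand vanishes or has the common sign. This proves the claim if~$\val(vw_j) \ne 0$. Otherwise~$\C_j$ and~$\C_{j+1}$ are odd. Then~$\E_j$ is odd too, since~$\lambda_j$ and~$\rho_j$ would else have the signs of~$z$ and~$-z$. By our choice of the ear, the top side of~$\E_j$ is~$\lambda_j$ or~$\rho_j$. This diagonal has the same parent and the same position as~$vw_j$, hence the same sign.

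\smallskip
Let~$s_j$ be the sign of~$\lambda_j$ in~$\D_\bullet^j$ for~$1 \le j \le k$, and set~$s_0 = +$ and~$s_{k+1} = -$. By~(a) and~(b), the dissection~$\D_\bullet^j$ is positive if and only if~$(s_j, s_{j+1}) = (+,-)$ and all diagonals of~$\D_\bullet^\flat$ other than~$vw_j$ are positive. By~(c), the first condition forces~$vw_j$ to be positive when it is a diagonal. So no~$\D_\bullet^j$ is positive unless~$\D_\bullet^\flat$ is. If~$\D_\bullet^\flat$ is positive, then~(b) and~(c) forbid~$(s_j, s_{j+1}) = (-,+)$. The sequence~$s_0, \dots, s_{k+1}$ thus changes sign exactly once, and exactly one~$\D_\bullet^j$ is positive. Taking expectations gives~\eqref{eq:fiber}.
\end{proof}

\begin{corollary}
For any~$n$ and any coupling constants, Identity~\eqref{eq:amplitude} holds with non-negative rational weights, which are invariant under the dihedral group and independent of the coupling constants.
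\end{corollary}

\begin{example}
Zero weights cannot always be avoided. The hexagon has three dihedral orbits of dissections of type~$\{3,3,4\}$: a long and a short diagonal, two incident short diagonals, and two disjoint short diagonals. If~$\alpha_1, \alpha_2, \alpha_3$ are their weights, then~\eqref{eq:weighting} reads
\[
4\alpha_1 + \alpha_2 = 2\alpha_1 + 2\alpha_2 + \alpha_3 = 2\alpha_2 + 2\alpha_3 = 1,
\]
whose only solution is~$(\tfrac14, 0, \tfrac12)$. By averaging, this type has no positive weighting.
\end{example}

\section{Solid angles and partitions}
\label{sec:geometry}

\subsection{Even cells and the $\g$-vector fan}

Assume here that all cells are even. Then~$n$ is even, and each side of a cell joins a multiple of~$4$ to a solid vertex which is not a multiple of~$4$. Set~$\tau_\C(e) = 1$ if the side~$e$, traversed clockwise around~$\C$, starts at a multiple of~$4$, and~$\tau_\C(e) = -1$ otherwise. The two cells of a diagonal give it opposite values. We order the cells of~$\D_\bullet$ by the transitive closure of the relations~$\C > \C'$, where~$\C$ and~$\C'$ share a diagonal~$\delta$ with~$\tau_\C(\delta) = 1$. Let~$\ext(\D_\bullet)$ be the number of linear extensions of this order. The charges are the functions~$y_\C = x_\C \, \tau_\C$ with~$x_\C \in \R$, and
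\begin{equation}
\label{eq:val}
\val(\delta) = \tau_\C(\delta) \, (x_\C - x_{\C'}).
\end{equation}

We recall from~\cite[Sect.~2.1 and~2.3]{MP} that each $\D_\circ$-accordion diagonal~$\delta$ has a vector~$\g(\delta) \in \R^{\D_\circ}$, with the following properties. The cones spanned by the $\g$-vectors of the dissections of~$\V(\D_\circ)$ are the maximal cones of a complete simplicial fan, the \defn{$\g$-vector fan}. The $\g$-vectors of~$\D_\bullet^+$ are the coordinate vectors. For a flip as in Proposition~\ref{prop:known}\,(ii), we have
\begin{equation}
\label{eq:exchange}
\g(\delta) + \g(\delta') = \g(\mu) + \g(\nu),
\end{equation}
where the $\g$-vector of a boundary edge is zero.

Let~$x \in \R^c$ assign a number to each of the~$c$ cells of~$\D_\circ$. By interlacing, it assigns a number to each cell of each~$\D_\bullet \in \V(\D_\circ)$, and thus a value~\eqref{eq:val} to each diagonal. Put~$\theta(x) = \sum_{\delta \in \D_\bullet^+} \val(\delta) \, \g(\delta)$. As the dual graph of~$\D_\bullet^+$ is a tree, $\theta$ identifies~$\R^c / \R(1, \dots, 1)$ with~$\R^{\D_\circ}$.

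\begin{theorem}
\label{thm:even}
Let~$\D_\circ$ have~$c$ cells, all even, and let~$\D_\bullet \in \V(\D_\circ)$. Under the identification~$\theta$, the cone of~$\D_\bullet$ in the $\g$-vector fan of~$\D_\circ$ is a union of exactly~$\ext(\D_\bullet)$ chambers of the braid arrangement. Its normalized solid angle is therefore independent of~$\D_\circ$, and equal to
\[
\pi(\D_\bullet) = \frac{\ext(\D_\bullet)}{c!}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:val}, the charged dissection~$\D_\bullet$ is positive if and only if~$x$ is increasing for the order on its cells. This gives the formula for~$\pi(\D_\bullet)$. The rest follows once we show that
\[
\theta(x) = \sum_{\delta \in \D_\bullet} \val(\delta) \, \g(\delta) \qquad\text{for all } \D_\bullet \in \V(\D_\circ).
\]
This holds for~$\D_\bullet^+$, so we check that the right hand side is invariant under flips. With the notations of Proposition~\ref{prop:known}\,(ii), the cell~$\C$ exchanges its vertex~$u$ for~$v'$, and~$\C'$ exchanges~$v$ for~$u'$. Each keeps at least three vertices, and hence its number~$x_\C$ or~$x_{\C'}$ by Lemma~\ref{lem:interlace}. The sides of~$\C \cup \C'$ keep their values of~$\tau$, and only~$\mu$ and~$\nu$ change cells. Since~$\tau$ alternates around each cell, $\mu$ has the value~$-\tau_\C(\delta)$, and so does~$\delta'$ in the new version of~$\C$. Thus~$\val(\delta') = -\val(\delta)$. Moreover, if~$\mu$ is a diagonal, then~$\val(\mu)$ increases by~$-\tau_\C(\delta)(x_{\C'} - x_\C) = \val(\delta)$, and similarly for~$\nu$. The invariance now follows from~\eqref{eq:exchange}.
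\end{proof}

\begin{example}
Quadrangulations with two cells have weight~$\frac12$. With three cells, the weight is~$\frac16$ or~$\frac13$ according to whether the two diagonals are incident or not. With four cells, the weights are~$\frac1{24}$, $\frac2{24}$, $\frac3{24}$ and~$\frac5{24}$. These are the values obtained in~\cite{BLR} by solving the linear systems.
\end{example}

\subsection{Partitions into accordiohedra}

By~\eqref{eq:cover}, a weighting with values in~$\{0,1\}$ is the same as a partition of the dissections of a given type into sets of the form~$\V(\D_\circ)$.

\begin{theorem}
\label{thm:tilings}
The dissections of a given type can be partitioned into vertex sets of accordiohedra if and only if the cell sizes are all odd, or all even and pairwise distinct. In the first case, one can take the accordiohedra of the dissections in which all diagonals have odd positions.
\end{theorem}

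\begin{proof}
If all cells are odd, then the signs are not random, and~$\pi$ is the indicator function of the dissections in which all diagonals have odd positions. We conclude by Theorem~\ref{thm:main}.

If the sizes are even and distinct, let~$x_\C$ be the size of~$\C$. The point~$x$ lies in an open chamber, and interlacing preserves sizes. By Theorem~\ref{thm:even}, each set~$\V(\D_\circ)$ contains exactly one dissection in which the size is increasing for the order on the cells. The indicator function of these dissections is thus a weighting.

In all other cases, the type contains two sizes which have different parities, or which are equal and even. Some dissection of this type has two adjacent cells of these sizes, and they define a flip cycle of odd length. By Lemma~\ref{lem:cycle}, a partition would split this cycle into pairs.
\end{proof}

\begin{example}
For~$p = 2r+1$, the $p$-angulations with~$c$ cells and odd positions correspond to the $r$-ary trees with~$c$ nodes. So the~$\frac{1}{(p-2)c+1}\binom{(p-1)c}{c}$ different $p$-angulations with~$c$ cells are partitioned into
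\[
\frac{1}{(r-1)c+1}\binom{rc}{c}
\]
accordiohedra. For~$p = 3$ this is a single associahedron, and for~$p = 5$ it is a Catalan number of polytopes. For instance, the~$22$ dissections of the $11$-gon into three pentagons are the vertices of two pentagons and three squares.
\end{example}

\subsection{Positive weights}

Although~$\pi$ has many zeros for odd~$p$, they can all be removed.

\begin{proposition}
\label{prop:positive}
For any~$p \ge 3$, the $p$-angulations with~$c$ cells admit a positive weighting.
\end{proposition}

\begin{proof}
For~$p$ even, this is Theorem~\ref{thm:even}, so assume that~$p$ is odd. Let~$U$ be the union of the supports of all non-negative weightings. By convexity, some non-negative weighting has support~$U$. Along a flip cycle, the moving diagonal takes the positions~$1, \dots, p-1$. If the terms with odd positions are all in~$U$, then so are the others, by adding a small multiple of the alternating function.

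List the cells of a $p$-angulation~$\D$ in depth-first order, visiting children by increasing position. If all positions are odd, then~$\D \in U$ by Theorem~\ref{thm:main}, and we set~$t(\D) = c$. Otherwise, let~$\C$ be the first cell whose top side~$\delta$ has an even position~$k$. Let~$t(\D)$ be the number of cells before~$\C$, and~$s(\D)$ the number of descendants of~$\C$. We show that~$\D \in U$ by decreasing induction on~$t(\D)$, and then by induction on~$s(\D)$.

Let~$\Pi$ be the union of~$\C$ and its parent, with sides numbered clockwise from its top side. Let~$\D'$ be a term of the flip cycle of~$\delta$ whose moving diagonal has an odd position~$k'$. For~$1 \le i < k$, the side~$i$ of~$\Pi$ has the number~$i$ in its cell of~$\D$, and the number~$i$ or~$i-k'+1$ in its cell of~$\D'$. Its parity is thus preserved. If~$k' < k$, it follows that~$t(\D') > t(\D)$, since both cells of~$\Pi$ and all cells below its sides~$1, \dots, k-1$ now come before the first even position. If~$k' > k$, then~$t(\D') \ge t(\D)$. The cell following the first~$t(\D)$ cells of~$\D'$ is either the new child in~$\Pi$, whose position is odd, or a cell attached to a side~$i$ with~$k \le i < k'$, which was a child of~$\C$ in~$\D$. So~$t(\D') > t(\D)$, or~$t(\D') = t(\D)$ and~$s(\D') < s(\D)$. In all cases~$\D' \in U$ by induction, and therefore~$\D \in U$.
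\end{proof}

\section{All weightings}
\label{sec:uniqueness}

In this section, we fix a type~$\{p_1, \dots, p_c\}$ whose sizes all have the same parity. We determine the linear span of the functions~$\one_{\V(\D_\circ)}$. The argument is a triangularity which only appears after labeling the cells.

\subsection{Labeled dissections and apartments}

A \defn{labeled dissection} is a dissection whose cells are labeled bijectively by~$1, \dots, c$, so that the cell labeled~$a$ has size~$p_a$. Consider two adjacent cells labeled~$a$ and~$b$, with union~$\Pi$. Keeping everything outside~$\Pi$ fixed, we can place the cell~$a$ on any~$p_a$ consecutive vertices of~$\Pi$, and the cell~$b$ on the rest of~$\Pi$. This gives a cyclic sequence of even length~$p_a + p_b - 2$, that we call a \defn{labeled cycle}. Let~$Z$ be the space of real functions on labeled solid dissections whose alternating sum along every labeled cycle vanishes.

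A labeled hollow dissection~$\D_\circ$ labels all dissections of~$\V(\D_\circ)$ by interlacing. We call the resulting set of labeled dissections an \defn{apartment}.

\begin{lemma}
\label{lem:apartment}
The indicator function of an apartment belongs to~$Z$.
\end{lemma}

\begin{proof}
Suppose that the apartment meets a labeled cycle. By Proposition~\ref{prop:known}\,(ii) and Lemma~\ref{lem:interlace}, it contains exactly two of its terms, and these differ by a flip. We show that they are consecutive. If~$p_a \ne p_b$, the labels are forced by the sizes. If~$p_a = p_b \ge 4$, each cell keeps three vertices during the flip, and hence its label. If~$p_a = p_b = 3$, the cycle has length~$4$, and any two terms with distinct diagonals are consecutive.
\end{proof}

We now renumber the solid vertices~$0, \dots, n-1$ clockwise, so that the root joins~$n-1$ to~$0$. The top side of a cell joins its smallest and its largest vertex, and its side of number~$1$ joins its two smallest vertices. The \defn{key} of the label~$a$ in~$\D$ is
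\[
\kappa_a(\D) = (\min \C, \, -\max \C),
\]
where~$\C$ is the cell labeled~$a$. Keys are compared lexicographically. We write~$\D < \D'$ if~$\kappa_a(\D) < \kappa_a(\D')$ for the largest label~$a$ whose keys differ. This is a total order, since the keys determine all top sides. Finally, we say that~$\D$ is \defn{parking} if, for each diagonal in position~$1$, the label of the child is larger than that of the parent.

\begin{lemma}
\label{lem:min}
A labeled dissection which is not parking is the smallest term of a labeled cycle.
\end{lemma}

\begin{proof}
Take a diagonal in position~$1$ whose parent and child have labels~$a > b$, and consider its labeled cycle. Only the keys of~$a$ and~$b$ vary along it. In another term where~$a$ is the parent, the key of~$a$ is unchanged and the smallest vertex of the cell~$b$ is larger. In a term where~$a$ is the child, the top side of the cell~$a$ is a diagonal of~$\Pi$ instead of the top side of~$\Pi$, so that the key of~$a$ is larger.
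\end{proof}

\begin{lemma}
\label{lem:max}
A parking dissection is the largest element of an apartment.
\end{lemma}

\begin{proof}
Let~$\D$ be parking. Move each of its vertices to the preceding hollow vertex. This gives a labeled hollow dissection, whose apartment contains~$\D$. Let~$\D' \ne \D$ be in this apartment, and let~$a$ be the largest label whose keys in~$\D$ and~$\D'$ differ. Assume for a contradiction that~$\kappa_a(\D') > \kappa_a(\D)$.

Let~$u_1 < \dots < u_p$ and~$u'_1 < \dots < u'_p$ be the vertices of the cell~$a$ in~$\D$ and in~$\D'$. By interlacing, each of the sets
\[
[u_1, u_2), \quad \dots, \quad [u_{p-1}, u_p), \quad [u_p, n) \cup [0, u_1)
\]
contains exactly one of the~$u'_i$. Our assumption gives~$u'_1 \ge u_1$, hence~$u'_1 < u_2$ and~$u'_p \ge u_p$. The equality~$u'_1 = u_1$ would then give~$\kappa_a(\D') \le \kappa_a(\D)$. Therefore
\[
u_1 < u'_1 < u_2 < u'_p.
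\]
In particular, $u_1u_2$ is a diagonal of~$\D$ in position~$1$. As~$\D$ is parking, its child has a label~$b > a$, whose key is the same in~$\D$ and~$\D'$. So~$u_1u_2$ is also a diagonal of~$\D'$. But it crosses the side~$u'_1u'_p$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:basis}
The indicator functions of the apartments of Lemma~\ref{lem:max}, one for each parking dissection, form a basis of~$Z$.
\end{proposition}

\begin{proof}
They belong to~$Z$ by Lemma~\ref{lem:apartment}, and they are independent since their largest elements are distinct. Let~$\D$ be the largest element of the support of a non-zero~$z \in Z$. If~$\D$ were not parking, it would be the only term of the cycle of Lemma~\ref{lem:min} where~$z$ does not vanish, which is impossible. So we can subtract from~$z$ a multiple of the apartment of~$\D$, and conclude by induction on~$\D$.
\end{proof}

\subsection{The span of the accordiohedra}

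\begin{theorem}
\label{thm:span}
Consider a type whose sizes all have the same parity. The span of the functions~$\one_{\V(\D_\circ)}$ of this type is the orthogonal complement of the alternating functions of the flip cycles of even length. Consequently, the weightings of this type are exactly the sums of~$\pi$ and a linear combination of alternating functions.
\end{theorem}

\begin{proof}
One inclusion is Lemma~\ref{lem:cycle}. Conversely,	let~$f$ be a function on unlabeled dissections, orthogonal to all alternating functions, and let~$\tilde f$ be its pullback to labeled dissections. A labeled cycle runs once around a flip cycle if its two cells have distinct sizes, and twice otherwise. If this flip cycle has even length, the alternating sum of~$\tilde f$ vanishes by hypothesis. If it has odd length, it is traversed twice with opposite signs, and the sum vanishes as well. Thus~$\tilde f \in Z$, and~$\tilde f$ is a linear combination of apartments by Proposition~\ref{prop:basis}.

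Now sum over the labelings of each dissection. This sends~$\tilde f$ to a positive multiple of~$f$, and each apartment to a function~$\one_{\V(\D_\circ)}$, which proves the first claim. The second follows, since~$\alpha$ is a weighting if and only if~$\alpha - \pi$ is orthogonal to all~$\one_{\V(\D_\circ)}$.
\end{proof}

For $p$-angulations, all flip cycles have length~$p-1$, and there are as many hollow $p$-angulations as solid ones. Together with Section~\ref{sec:geometry}, this solves the weight problem for~$\phi^p$ completely.

\begin{corollary}
Consider the $p$-angulations with~$c$ cells.
\begin{enumerate}[(i)]
\item If~$p$ is even, the canonical forms~$\Omega(\D_\circ)$ are a basis of the span of the monomials~$\prod_{\delta \in \D_\bullet} X_\delta^{-1}$. The only weighting is~$\alpha(\D) = \ext(\D)/c!$.
\item If~$p$ is odd, the weightings form an affine space directed by the alternating functions of the flip cycles. It contains a weighting with values in~$\{0,1\}$ and a positive weighting.
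\end{enumerate}
\end{corollary}

\subsection{Further questions}

For types with both even and odd cells, Theorem~\ref{thm:main} provides a weighting, but we do not know whether the description of Theorem~\ref{thm:span} remains valid. Labeled cycles can then have odd length, and our proof does not apply.

It would also be interesting to leave type~$A$. F.~Chapoton suggested a generalization of Stokes posets to other finite Coxeter groups, based on exceptional sequences~\cite{Chapoton}. Theorem~\ref{thm:even} points to a candidate for the weights in this setting, namely the proportion of the chambers of the Coxeter arrangement contained in a cone. Is there also an analogue of the partitions of Theorem~\ref{thm:tilings}?

\end{document}
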